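\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\step}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
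\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\title[The inverse Galois problem for del Pezzo surfaces with local conditions]{Multiplication on anticanonical curves and the inverse Galois problem with local conditions for del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The absolute Galois group of a number field acts on the $240$ exceptional curves of a del Pezzo surface of degree one through the Weyl group of type $E_8$. We show that this action can be prescribed arbitrarily, together with compatible smooth reductions of the surface at any finite set of primes not dividing an absolute constant. In fact, local surfaces with good reduction at these primes can be approximated to any precision. We also show that approximation can fail at a ramified prime, even for an action through the Weyl group of type $D_8$.
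\end{abstract}

\maketitle

%%% SECTION
\section{Introduction}

Over a field $k$ of characteristic zero, a del Pezzo surface $X$ of degree one is a smooth sextic
\begin{equation} \label{eq: sextic}
	y^2 = x^3 + f(s,t)\,x + g(s,t)
\end{equation}
in $\PP(1,1,2,3)$, where $f$ and $g$ are forms of degrees $4$ and $6$. Its anticanonical curves are the Weierstrass cubics obtained by fixing $(s:t)$. Let $\Lambda$ be the negative definite root lattice of type $E_8$ and let $W$ be its Weyl group. A \emph{marking} of $X$ is an isometry from $\Lambda$ to the orthogonal complement of the canonical class $\kappa$ in $\Pic(X_{\bar k})$. It identifies the $240$ exceptional curves with the roots of $\Lambda$, and it turns the action of $\Gamma_k := \Gal(\bar k/k)$ on them into a homomorphism $\rho\colon \Gamma_k \to W$. We call $\rho$ the \emph{type} of the marked surface. For each continuous $\rho$, the surfaces of type $\rho$ are the rational points of a smooth $8$-dimensional $k$-variety $M_\rho$.

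Kulkarni \cite{Kul21} proved that $M_\rho(\QQ)$ is non-empty when the image of $\rho$ lies in the Weyl group $W_{D_8}$. Related existence theorems concern surjective $\rho$ \cite{VZ09}, cubic surfaces \cite{EJ15}, and surfaces with a conic bundle \cite{KMSU25}. Shioda's construction \cite{Shi91}, which places eight points on a cuspidal cubic, is linear in its parameters and can therefore be twisted. Karras \cite{Kar26} used such twists to complete the solution of the inverse Galois problem over finite fields. In characteristic zero the same device gives a surface of every type, and we claim no novelty for that fact.

The surfaces of Kulkarni and of Shioda are special, as are those of the nodal variant \cite{KS13}. Each has a singular anticanonical curve defined over the ground field, and so do its completions and reductions. In this article we study the analogue of Grunwald's problem: can one prescribe the type of a surface and its local behaviour at the same time? We say that a surface over a $p$-adic field has \emph{good reduction} if it extends to a smooth family of del Pezzo surfaces over the ring of integers.

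\begin{theorem} \label{thm: main}
There is an integer $N \geq 1$ with the following property. Let $k$ be a number field, let $\rho\colon \Gamma_k \to W$ be a continuous homomorphism, and let $\Sigma$ be a finite set of places of $k$. For each $v \in \Sigma$, let $X_v \in M_\rho(k_v)$ satisfy one of the following conditions:
\begin{enumerate}[(a)]
	\item $v$ is finite, $v \nmid N$, and $X_v$ has good reduction;
	\item $v$ is finite and $X_v$ has a cuspidal anticanonical curve defined over $k_v$;
	\item $v$ is complex, or $v$ is real and the form $4f^3+27g^2$ of $X_v$ takes a positive value.
\end{enumerate}
Then there are del Pezzo surfaces of degree one and type $\rho$ over $k$ that are arbitrarily close to $X_v$ in $M_\rho(k_v)$, simultaneously for all $v \in \Sigma$.
\end{theorem}

The constant $N$ depends on neither $k$ nor $\rho$. The main theorem of \cite{Kul21} is the case where $k = \QQ$, the image lies in $W_{D_8}$, and $\Sigma$ is empty. Theorem~\ref{thm: main} ties the inverse Galois problem over a number field to the one over its residue fields. For $1 \leq d \leq 7$, let $W_d \subseteq W$ be the Weyl group for del Pezzo surfaces of degree $d$, embedded as the subgroup fixing each of $d-1$ disjoint exceptional classes.

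\begin{corollary} \label{cor: reductions}
After enlarging the absolute constant $N$, the following holds. Let $k$ be a number field, let $\rho\colon \Gamma_k \to W_d$ be continuous, and let $\Sigma$ be a finite set of primes $v \nmid N$ at which $\rho$ is unramified. For each $v \in \Sigma$ choose any del Pezzo surface of degree $d$ over the residue field $\FF_v$ whose Frobenius class is that of $\rho(\mathrm{Frob}_v)$. Then some del Pezzo surface of degree $d$ over $k$ has Galois action $\rho$ on its exceptional curves and reduces to the chosen surface at every $v \in \Sigma$.
\end{corollary}

\begin{proof}
If $d=1$, the chosen surface gives an $\FF_v$-point of the smooth model of $M_\rho$ described in Subsection~\ref{sec: twists}. Its lifts form a non-empty open subset of $M_\rho(k_v)$ and have good reduction, so Theorem~\ref{thm: main} applies.

A del Pezzo surface of degree at least $2$ over $\FF_q$ has at least $q^2-6q+1$ rational points. Its blow-up at one of them is again del Pezzo unless the point lies on an exceptional curve or, in degree $2$, on the ramification curve. This excludes $O(q)$ points. So for $d>1$ we may blow up each chosen surface $d-1$ times at rational points and apply the case of degree one. On the resulting global surface and its smooth local models, the $d-1$ invariant exceptional curves can be contracted.
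\end{proof}

The geometry behind Theorem~\ref{thm: main} also has a consequence over other fields.

\begin{theorem} \label{thm: Hilbert}
Let $k$ be a field of characteristic zero and let $\rho\colon \Gamma_k \to W$ be continuous. There is a morphism from a $k$-rational variety of dimension $14$ to $M_\rho$ whose generic fibre is geometrically integral. If $k$ is Hilbertian, then $M_\rho(k)$ is not thin.
\end{theorem}

One might hope that Theorem~\ref{thm: main} holds with no conditions on the $X_v$. This is false, already in the setting of \cite{Kul21}, and excluding a fixed finite set of primes does not repair it.

\begin{theorem} \label{thm: counterexample}
Let $p \equiv 7 \pmod 8$ be a prime. There is an embedding $\rho\colon \Gal(\QQ(\sqrt{-1},\sqrt p)/\QQ) \to W_{D_8}$ such that $M_\rho(\QQ)$ is not dense in $M_\rho(\QQ_p)$.
\end{theorem}

Colliot-Th\'el\`ene's conjecture on rationally connected varieties predicts that the Brauer--Manin obstruction accounts for all such failures. We do not prove this. In particular, we leave open the approximation of a general surface with bad reduction at an unramified prime, and of the real surfaces excluded by (c). We do not compute $N$.

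To prove Theorem~\ref{thm: main}, we use the classical description of a marked surface with an anticanonical curve $E$ by a homomorphism $\Lambda \to E$. Starting from Shioda's surfaces, we alternate two operations: moving $E$ in its pencil, and multiplying the homomorphism by a large prime. Three rounds give a rational parameter space whose fibres over $M_\rho$ contain enough geometrically irreducible varieties. Iterating a construction of rational points to obtain approximation is an idea used by Swinnerton-Dyer \cite{SD01} on cubic surfaces and by Demeio, Streeter and Winter \cite{DSW24} on del Pezzo surfaces of degree two. Our use of isogenies to eliminate ramified covers is inspired by Zannier \cite{Zan10}.

%%% SECTION
\section{Background} \label{sec: background}

We refer to \cite[Chapter~8]{Dol12} for the geometry of del Pezzo surfaces.

\subsection{Twisted moduli spaces} \label{sec: twists}

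A marking presents a del Pezzo surface of degree one as the blow-up of $\PP^2$ at eight ordered points in general position. Marked surfaces have no non-trivial automorphisms. They have a fine moduli scheme $M$ over $\ZZ[1/6]$, which is open in $(\PP^2)^4$, and $W$ acts on $M$ by changing the marking.

Let $Z$ be a quasi-projective $\QQ$-variety with an action of $W$. Its \emph{twist} $Z_\rho$ is the $k$-form of $Z$ on whose geometric points $\gamma \in \Gamma_k$ acts by $z \mapsto \rho(\gamma)\cdot{}^\gamma z$. By Galois descent, $M_\rho(k)$ is the set of isomorphism classes of marked surfaces of type $\rho$. Twisting preserves equivariant morphisms. By Hilbert's Theorem~90, it takes linear representations to vector spaces and equivariant vector bundles to vector bundles. If $Z$ and its action are defined over $\ZZ[1/N]$ and $\rho$ is unramified at $v \nmid N$, the same construction gives a model of $Z_\rho$ over $\cO_v$.

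The markings of a smooth family of del Pezzo surfaces of degree one form an \'etale $W$-torsor. Hence if $X_v \in M_\rho(k_v)$ has good reduction and $v \nmid 6$, then $\rho$ is unramified at $v$ and $X_v \in M_\rho(\cO_v)$.

\subsection{Weierstrass equations} \label{sec: Weierstrass}

An isomorphism between two surfaces of the form \eqref{eq: sextic} is induced by a unique linear substitution in $(s,t)$, with $x$ and $y$ left unchanged. The planes with coordinates $(s,t)$ therefore form a $W$-equivariant vector bundle $V \to M$ of rank two, and $f,g$ are invariant functions on its total space. We write $V^\times$ for the complement of the zero section.

We will use that, by smoothness of \eqref{eq: sextic}, a common zero of $f$ and $g$ is a simple zero of $g$.

Let $I \subset M$ be the locus where the form $f$ is identically zero. The frame bundle of $V$ is \'etale over the space of pairs $(f,g)$. Thus $I$ is smooth of dimension $3$, and its normal bundle is $\Sym^4 V^\vee|_I$. We denote the total space of this normal bundle by $\cN M$. A point of $\cN M$ is a marked surface $y^2 = x^3+g$ together with an arbitrary quartic form, which we again call $f$.

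\subsection{Restriction to an anticanonical curve}

Let $B$ be the affine plane over $\QQ$ with coordinates $(a,b)$, and let $E_{a,b}$ be the smooth locus of the projective cubic $y^2 = x^3+ax+b$. These curves form a smooth commutative group scheme $E \to B$ with connected fibres and origin $O$. Set
\[
	A := \Hom(\Lambda, E) \cong E^8, \qquad
	A^\circ := \{(a,b,\phi) \in A : \phi(\alpha) \neq O \text{ for every root } \alpha\}.
\]
The group $W$ acts on both. The fibre $A_0 = \Hom(\Lambda,\Ga)$ over the origin of $B$ is the reflection representation, and we put $A_0^\circ := A_0 \cap A^\circ$.

A point $\xi \in V^\times$ determines a marked surface and an anticanonical curve on it, identified with the cubic $y^2 = x^3+f(\xi)x+g(\xi)$. The base point of the pencil corresponds to $O$. Restriction of line bundles to this curve gives a homomorphism $\phi_\xi\colon \Lambda \to E_{f(\xi),g(\xi)}$. The next statement is well known in various forms; see \cite{FM02}, \cite{Kul17} and \cite[Section~5.2]{Rai23}.

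\begin{proposition} \label{prop: Torelli}
The map $\xi \mapsto (f(\xi),g(\xi),\phi_\xi)$ is a $W$-equivariant isomorphism $V^\times \to A^\circ$ of $\QQ$-varieties.
\end{proposition}

\begin{proof}
If $\alpha$ is a root, the exceptional curve of class $\alpha-\kappa$ meets the anticanonical curve at $\phi_\xi(\alpha)$. No exceptional curve contains the base point, so the map lands in $A^\circ$. Both varieties are smooth and irreducible, so it suffices to prove bijectivity on complex points.

Let $(a,b,\phi) \in A^\circ(\CC)$ and let $C$ be the corresponding cubic. Extend $\phi$ to $\ZZ\kappa \oplus \Lambda \to \Pic(C)$ by sending $-\kappa$ to $\cO_C(O)$. The class of a line then gives an embedding $C \subset \PP^2$, and the eight standard exceptional classes give smooth points $p_1,\ldots,p_8$ of $C$. If two of these coincided, three were collinear, six lay on a conic, or a cubic through all eight were singular at one of them, then $\phi$ would kill a root. So their blow-up is a marked del Pezzo surface, containing $C$ as an anticanonical curve with base point $O$ and restriction map $\phi$. It is the only such surface, since contracting the eight exceptional curves reverses the construction. Finally, the isomorphisms between pointed Weierstrass cubics are the maps $(x,y) \mapsto (u^2x,u^3y)$. So exactly one vector $\xi$ on the line corresponding to $C$ gives the prescribed coordinates.
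\end{proof}

We write $\pi\colon A^\circ \to M$ for the resulting projection. On the cuspidal fibre, scaling $\xi$ scales $\phi_\xi$, so
\begin{equation} \label{eq: scaling}
	\pi(cz) = \pi(z) \qquad \text{for } z \in A_0^\circ \text{ and } c \neq 0.
\end{equation}

Fix a marked surface over $\CC$ and let $\xi$ be the generic point of its fibre in $V$, with function field $K = \CC(s,t)$. All anticanonical curves are irreducible, so the associated rational elliptic surface has Mordell--Weil group $\Lambda$ \cite[Section~10]{Shi90}. Passing from $\CC(t/s)$ to $K$ adds no points. Thus
\begin{equation} \label{eq: MW}
	\phi_\xi\colon \Lambda \longrightarrow E_{f,g}(K) \quad \text{is an isomorphism.}
\end{equation}

%%% SECTION
\section{Proof of the main result}

\subsection{Construction of a parameter space}

We denote multiplication by $\ell$ on a commutative group scheme by $[\ell]$.

\begin{construction} \label{cons: step}
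Let $h\colon Z \to M$ be a morphism and let $\ell$ be a prime. Define
\[
	Z\step{\ell} := \{(u,z) \in Z \times A^\circ : h(u) = \pi(z), \ \ell z \in A^\circ\},
\]
and map it to $M$ by $(u,z) \mapsto \pi(\ell z)$.
\end{construction}

By Proposition~\ref{prop: Torelli}, $Z\step{\ell}$ is open in the vector bundle $h^*V$ over $Z$. For suitable primes $\ell_1,\ell_2,\ell_3$, our parameter space will be
\begin{equation} \label{eq: Y}
	h\colon Y := A_0^\circ\step{\ell_1}\step{\ell_2}\step{\ell_3} \longrightarrow M.
\end{equation}
It is non-empty by \eqref{eq: scaling}, and it is built from a linear representation by taking invariant open subsets and equivariant vector bundles. So every twist $Y_\rho$ is a smooth $k$-rational variety of dimension $14$.

\subsection{Two group schemes}

In this subsection and the next we work over $\CC$. We need to understand both $h$ and its derivative in the directions normal to $I$. The latter is used only for surfaces whose reduction has $f=0$. One argument handles both. It concerns a smooth commutative group scheme $\cG \to B$ with connected $8$-dimensional fibres, a dense open subset $\cG^* \subset \cG$, a smooth irreducible $8$-dimensional variety $S$, and a morphism $\pi\colon \cG^* \to S$ which is the complement of the zero section in a vector bundle of rank two.

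\medskip
\noindent\emph{Case I.} Take $\cG := A$, $S := M \setminus I$, and $\cG^* := \pi^{-1}(S)$.

\medskip
\noindent\emph{Case II.} Fix a primitive cube root of unity $\zeta$ and a connected component $I'$ of $I$. The automorphism $x \mapsto \zeta x$ of the surfaces in $I'$ acts on $\Lambda$ by a constant element of $W$. By \eqref{eq: MW}, it makes $\Lambda$ a free $\ZZ[\zeta]$-module of rank $4$. Let $A' \subset A$ consist of the triples $(0,b,\phi)$ with $\phi$ linear over $\ZZ[\zeta]$. This is the fourth power of $E$ over the line $a=0$, so it is smooth and irreducible of dimension $5$. It contains $\pi^{-1}(I')$, which is closed in $A^\circ$ and also has dimension $5$. Hence $\pi^{-1}(I') = A' \cap A^\circ$.

Let $\cG$ be the total space of the normal bundle of $A'$ in $A$. It is a group scheme over the normal bundle of the line $a=0$ in $B$, which we identify with $B$. Let $S$ be the complement of the zero section in $\cN M|_{I'}$, and let $\cG^* := S \times_M V^\times \subset \cG$. As in Case~I, the map $\cG^* \to B$ is given by $(f(\xi),g(\xi))$.

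To describe the fibres of $\cG$, let $\epsilon^2=0$ and put $J_{a,b} := E_{\epsilon a,b}(\CC[\epsilon])$. This algebraic group is an extension of $E_{0,b}$ by $\Ga$. Its automorphism
\[
	\vartheta\colon (x(\epsilon),y(\epsilon)) \longmapsto (\zeta x(\zeta\epsilon),\, y(\zeta\epsilon))
\]
acts by $\zeta$ on $E_{0,b}$ and by $\zeta^2$ on $\Ga$. The endomorphism $1+\vartheta+\vartheta^2$ has zero derivative and so vanishes. Thus $J_{a,b}$ is a $\ZZ[\zeta]$-module. The group $\Hom_{\ZZ[\zeta]}(\Lambda,J_{a,b})$ consists of tangent vectors to $A$, and it surjects onto the fibre $A'_b$. The kernel consists of the antilinear maps $\Lambda \to \operatorname{Lie} E_{0,b}$, which form a complement to $\operatorname{Lie} A'_b$ in $\operatorname{Lie} A_{0,b}$. Therefore
\[
	\cG_{a,b} \cong \Hom_{\ZZ[\zeta]}(\Lambda,J_{a,b}) \cong J_{a,b}^4.
\]

Call a prime $\ell$ \emph{admissible} if $\ell > 12$ and $\ell \equiv 2 \pmod 3$. In both cases $[\ell]\colon \cG \to \cG$ is \'etale and surjective.

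\begin{proposition} \label{prop: properties}
In both cases the following statements hold.
\begin{enumerate}[(i)]
	\item The set $\cG^*$ meets every fibre of $\cG \to B$, and every fibre of $\pi$ dominates $B$.
	\item Let $m \in S$ and let $\ell$ be admissible. Then $\ell z \in \cG^*$ for a general $z \in \pi^{-1}(m)$, and $[\ell]^{-1}\pi^{-1}(m)$ is irreducible.
	\item For a general $\beta \in B$, the maximal compact subgroup of $\cG_\beta$ is Zariski dense in $\cG_\beta$.
	\item The variety $\cG$ is simply connected.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) In each fibre of $\cG$, the complement of $\cG^*$ lies in a finite union of proper algebraic subgroups. At a point of $S$ we have $f \neq 0$, and the common zeros of $f$ and $g$ are simple zeros of $g$. So $f^3/g^2$ is not constant, and the forms $f,g$ are algebraically independent.

(ii) The first claim follows from \eqref{eq: MW} and the fact that $f(\xi) \neq 0$ for general $\xi$. For the second we use the usual argument from Kummer theory, as in \cite{Rib79}. Let $\mathcal{E}$ be the elliptic curve over $K = \CC(s,t)$ defined by the surface underlying $m$. Put $R := \ZZ$ in Case~I and $R := \ZZ[\zeta]$ in Case~II. Since $[\ell]$ is \'etale, and is bijective on vector groups, it suffices to show that $\Gamma_K$ is transitive on the $R$-linear maps $\phi'\colon \Lambda \to \mathcal{E}(\bar K)$ with $\ell\phi' = \phi_\xi$.

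Let $\Delta \subseteq \SL_2(\FF_\ell)$ be the image of $\Gamma_K$ acting on $\mathcal{E}[\ell]$. In Case~I the $j$-invariant is a non-constant function of $t/s$ of degree at most $12$. The modular curve $X(\ell)$ has Galois group $\PSL_2(\FF_\ell)$ over the $j$-line, so the image of $\Delta$ in that group has index at most $12 < \ell$. This image therefore contains all elements of order $\ell$, and it follows that $\Delta = \SL_2(\FF_\ell)$. In Case~II the form $g$ is square-free, so $\Delta = \mu_6$, and $R/\ell$ is a field. In either case $\mathcal{E}[\ell]$ is a simple $\Delta$-module with endomorphism ring $R/\ell$. Moreover $H^1(\Delta,\mathcal{E}[\ell]) = 0$, because $-1 \in \Delta$.

The absolute Galois group of $K(\mathcal{E}[\ell])$ acts on the maps $\phi'$ by translations, which form a $\Delta$-submodule of $\Hom_R(\Lambda,\mathcal{E}[\ell])$. If this submodule were proper, all its elements would vanish on some $\lambda \in \Lambda \setminus \ell\Lambda$. Then $\phi_\xi(\lambda)$ would be divisible by $\ell$ over $K(\mathcal{E}[\ell])$, and hence over $K$ by the vanishing of $H^1$. This contradicts \eqref{eq: MW}.

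(iii) In Case~I the general fibre is compact. In Case~II suppose that $ab \neq 0$. The maximal compact subgroup of $J_{a,b}$ surjects onto $E_{0,b}$. If its Zariski closure were proper, that closure would meet $\Ga$ trivially and so would split the extension. A splitting gives an isomorphism $E_{0,b} \cong E_{\epsilon a,b}$ of elliptic curves over $\CC[\epsilon]$. This is impossible, since an isomorphism multiplies the coefficient of $x$ by a unit.

(iv) Put $P := A$ in Case~I. In Case~II put $P := A'$, over which $\cG$ is a vector bundle. Away from the discriminant, $P$ is a bundle of compact tori with a section. The fundamental group of this open set surjects onto $\pi_1(P)$, and it is the semidirect product of the first homology of a fibre with the fundamental group of the base. The second factor dies in $\pi_1(P)$, because the zero section of $P$ is an affine space. So $\pi_1(P)$ is a quotient of the monodromy coinvariants of the first factor. The loop $a=0$, $|b|=1$ acts on $H_1(E_{0,1},\ZZ)$ by a primitive sixth root of unity $\delta$. As $1-\delta$ is a unit, the coinvariants vanish.
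\end{proof}

\subsection{Irreducibility of the fibres}

\begin{lemma} \label{lem: cosets}
Let $H \subsetneq \cG$ be closed. For all sufficiently large primes $\ell$, no constructible subset of $H$ both dominates $B$ and is a union of fibres of $[\ell]$.
\end{lemma}

\begin{proof}
Suppose that such a subset exists for infinitely many $\ell$. Since $\CC$ is uncountable, we can choose $\beta \in B$ in the images of all these subsets, such that $H_\beta \neq \cG_\beta$ and Proposition~\ref{prop: properties}(iii) applies. For each of these primes, a translate of $H_\beta$ contains $\cG_\beta[\ell]$.

Embed $\cG_\beta$ in a projective space. The translates of $H_\beta$ form an algebraic family, so their degrees are bounded. Hence there are forms $F_\ell$ of one fixed degree, non-zero on $\cG_\beta$, such that $F_\ell$ vanishes on $\cG_\beta[\ell]$. We regard them modulo the ideal of $\cG_\beta$, rescale them to have norm one, and pass to a convergent subsequence. The limit $F$ is non-zero on $\cG_\beta$. The maximal compact subgroup is a real torus, so each of its points is a limit of points of $\cG_\beta[\ell]$ as $\ell \to \infty$. Thus $F$ vanishes on a Zariski dense set, which is a contradiction.
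\end{proof}

For a morphism $Z \to S$ we define $Z\step{\ell} \to S$ as in Construction~\ref{cons: step}, with $\cG^*$ in place of $A^\circ$. If $Z$ is smooth and irreducible then so is $Z\step{\ell}$; it is non-empty by Proposition~\ref{prop: properties}(ii). By the same statement, the morphism
\[
	\pi_\ell := \pi \circ [\ell] \colon [\ell]^{-1}(\cG^*) \longrightarrow S
\]
is smooth and surjective with irreducible $2$-dimensional fibres when $\ell$ is admissible.

\begin{proposition} \label{prop: three steps}
Let $Z$ be a smooth irreducible variety and let $h\colon Z \to S$ be a morphism. Each of the following holds for all sufficiently large admissible primes $\ell$.
\begin{enumerate}[(a)]
	\item If $h(Z)$ has dimension at least $7$, then $Z\step{\ell} \to S$ is dominant.
	\item If $h$ is dominant, then the generic fibre of $Z\step{\ell} \to S$ is geometrically irreducible.
	\item If $h$ is smooth and its non-empty fibres are irreducible, then $Z\step{\ell} \to S$ is smooth and surjective with irreducible fibres.
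\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $H$ be the closure in $\cG$ of $\pi^{-1}(h(Z))$. It is irreducible of dimension at least $9$. Let $D$ be the closure of the image of $Z\step{\ell}$ in $S$, and suppose that $D \neq S$. Then $\pi_\ell^{-1}(D)$ is irreducible of dimension at most $9$, and it contains a dense subset of $H$. So $H$ has dimension $9$ and contains $\pi_\ell^{-1}(D)$. But $\pi_\ell^{-1}(D)$ is a union of fibres of $[\ell]$ and dominates $B$. For large $\ell$ this contradicts Lemma~\ref{lem: cosets}.

(b) Let $F := \CC(\cG)$, viewed as a regular extension of $\CC(S)$ through $\pi$. Let $\Omega$ be the function field of $Z \times_S \cG^*$. It is also the function field of $Z\step{\ell}$, for every $\ell$. If $L$ is the algebraic closure of $\CC(S)$ in $\CC(Z)$, then the algebraic closure of $F$ in $\Omega$ is $LF$. The finitely many fields between $F$ and $LF$ all have the form $L'F$ with $\CC(S) \subseteq L' \subseteq L$.

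We claim that if $L' \neq \CC(S)$, then the branch locus of the normalization of $\cG$ in $L'F$ dominates $B$. By purity and Proposition~\ref{prop: properties}(iv), this locus contains a prime divisor. If that divisor does not dominate $B$, then it contains a whole fibre of $\cG \to B$, so it meets $\cG^*$. Over $\cG^*$ the cover is pulled back from $S$, because normalization commutes with smooth base change. So the branch locus then contains a fibre of $\pi$, and this fibre dominates $B$. This proves the claim. Let $H \subsetneq \cG$ be the union of these finitely many branch loci. It does not depend on $\ell$.

The map $Z\step{\ell} \to S$ is dominant. Let $T$ be the algebraic closure of $\pi_\ell^*\CC(S)$ in $\Omega$, and suppose that $T \neq \pi_\ell^*\CC(S)$. Since $\pi_\ell$ has irreducible fibres, $F$ is a regular extension of $\pi_\ell^*\CC(S)$. So $TF = T \otimes_{\pi_\ell^*\CC(S)} F$ is one of the fields $L'F \neq F$. The normalization of $\cG$ in $TF$ is the pullback of a finite cover of $\cG$ along the \'etale map $[\ell]$. Its branch locus is therefore a union of fibres of $[\ell]$. This locus lies in $H$ and dominates $B$, contradicting Lemma~\ref{lem: cosets} for large $\ell$.

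(c) The image $U$ of $h$ is open, and our morphism factors as
\[
	Z\step{\ell} \longrightarrow \pi^{-1}(U) \cap [\ell]^{-1}(\cG^*) \xrightarrow{\ \pi_\ell\ } S.
\]
The first arrow is smooth and surjective with irreducible fibres. The second is smooth, and its fibre over $m$ is open in the irreducible variety $\pi_\ell^{-1}(m)$. By Lemma~\ref{lem: cosets} applied to $H = \cG \setminus \pi^{-1}(U)$, for large $\ell$ none of these open sets is empty.
\end{proof}

We return to the variety $Y$ of \eqref{eq: Y}. Let $I_0$ be $A_0^\circ \cap \pi^{-1}(I)$ with its reduced structure. Over $\CC$ it is the disjoint union of the sets $A_0^\circ \cap A'$, which are open in linear subspaces, so it is smooth. Let $I_Y$ be the preimage of $I_0$ under the smooth projection $Y \to A_0^\circ$. Multiplication preserves each $A'$, so $h(I_Y) \subseteq I$. Writing $\cN Y$ for the total space of the normal bundle of $I_Y$ in $Y$, we obtain a $W$-equivariant morphism $\cN h\colon \cN Y \to \cN M$ over $\QQ$.

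\begin{theorem} \label{thm: parameter space}
The primes $\ell_1,\ell_2,\ell_3$ can be chosen so that there are $W$-stable open subsets $Y^* \subseteq Y$ and $(\cN Y)^* \subseteq \cN Y$, defined over $\QQ$, on which $h$ and $\cN h$ restrict to smooth surjections
\[
	Y^* \longrightarrow M \setminus I
	\qquad \text{and} \qquad
	(\cN Y)^* \longrightarrow \cN M \setminus (\text{zero section})
\]
with geometrically irreducible fibres.
\end{theorem}

\begin{proof}
In each case let $Z$ be the fibre of $\cG^*$ over the origin of $B$. In Case~I the tower $Z\step{\ell_1}\step{\ell_2}\step{\ell_3}$ is an open subset of $Y$. In Case~II, the normal bundle of $A_0 \cap A'$ in $A_0$ is the fibre of $\cG$ over the origin. Normal bundles commute with smooth base change, and $[\ell]\colon A \to A$ induces $[\ell]\colon \cG \to \cG$. So the tower is an open subset of $\cN Y$, on which its map to $S$ agrees with $\cN h$. We take the union over the finitely many components $I'$. All stages of these towers are then $W$-stable and defined over $\QQ$.

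By Proposition~\ref{prop: properties}(i), $Z$ has dimension $8$ and meets each fibre of $\pi$ in dimension at most one. By Proposition~\ref{prop: three steps}(a) we can choose $\ell_1$ so that $Z\step{\ell_1} \to S$ is dominant in all cases at once. By part (b) we can next choose $\ell_2$ so that $Z\step{\ell_1}\step{\ell_2} \to S$ has geometrically irreducible generic fibre. This map is smooth with irreducible fibres over a dense open subset of $S$. After shrinking, these subsets of $M$ and of $\cN M$ are $W$-stable and defined over $\QQ$. We restrict to their preimages and choose $\ell_3$ by part (c).
\end{proof}

We fix these primes for the rest of the article.

\begin{proof}[Proof of Theorem~\ref{thm: Hilbert}]
The morphism $Y^*_\rho \to M_\rho$ has the required properties. A generically finite integral cover of $M_\rho$ pulls back to a generically integral cover of $Y^*_\rho$ of the same degree. So if $M_\rho(k)$ were thin, then $Y^*_\rho(k)$ would be thin. This is impossible for a rational variety over a Hilbertian field.
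\end{proof}

\subsection{Places of good reduction}

\begin{proposition} \label{prop: local}
There is an integer $N$ with the following property. Let $F$ be a finite extension of $\QQ_p$ with $p \nmid N$, let $\cO$ be its ring of integers, and let $\rho\colon \Gamma_F \to W$ be unramified. Then the closure of $h(Y_\rho(F))$ contains $M_\rho(\cO)$.
\end{proposition}

\begin{proof}
For a suitable multiple $N$ of $6$, the varieties $Y$ and $I_Y$ extend to smooth quasi-projective $\ZZ[1/N]$-schemes, the $W$-action and the map $h$ extend, and the conclusion of Theorem~\ref{thm: parameter space} holds over $\ZZ[1/N]$. This is because all the properties involved are constructible.

The geometric fibres of the two surjections have dimension $6$. By constructibility of higher direct images with compact support, the sums of their compactly supported $2$-adic Betti numbers are bounded by a constant $c$. By the trace formula and Deligne's bound on weights \cite[Corollaire~3.3.4]{Del80}, every $\FF_q$-form of such a fibre has at least $q^6 - cq^{11/2}$ rational points. We enlarge $N$ to be divisible by all primes up to $c^2$. The twists of the two surjections by $\rho$ are then surjective on points over the residue field $\FF_q$ of $F$.

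Let $m \in M_\rho(\cO)$. If the reduction of $m$ is not in $I_\rho$, it lifts to $Y^*_\rho(\FF_q)$. Hensel's lemma then gives $m \in h(Y_\rho(\cO))$.

Otherwise, after moving $m$ slightly, we may assume that the ideal $\mathcal{I}$ of $I_\rho$ pulls back along $m$ to $(\varpi^n)$, where $\varpi$ is a uniformizer and $1 \leq n < \infty$. The deformation to the normal cone $\Spec \cO_{M_\rho}[T,\mathcal{I}/T]$ is smooth over $\cO[T]$. It is the constant family $M_\rho$ where $T$ is invertible, and its fibre at $T=0$ is $(\cN M)_\rho$; see \cite[Section~5.1]{Ful98}. Setting $T = \varpi^n$ gives a smooth $\cO$-scheme $M^{(n)}$, with generic fibre that of $M_\rho$ and special fibre that of $(\cN M)_\rho$. Define $Y^{(n)}$ in the same way from $I_Y$. Then $h$ extends to $Y^{(n)} \to M^{(n)}$ and equals $\cN h$ on the special fibres. By the choice of $n$, the point $m$ extends to an $\cO$-point of $M^{(n)}$ whose reduction is a non-zero normal vector. This vector lifts to $(\cN Y)^*_\rho(\FF_q)$, and $Y^{(n)} \to M^{(n)}$ is smooth at the lift. Hensel's lemma now gives $m \in h(Y_\rho(F))$.
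\end{proof}

\subsection{Proof of the main theorem}

Let $N$ be as in Proposition~\ref{prop: local}. Let $\cM$ be the closure of $M_\rho(k)$ in $\prod_{v \in \Sigma} M_\rho(k_v)$. The smooth rational variety $Y_\rho$ has rational points and satisfies weak approximation, so
\begin{equation} \label{eq: closure}
	\prod_{v \in \Sigma} \overline{h(Y_\rho(k_v))} \subseteq \cM.
\end{equation}
If $X_v$ satisfies (a), it lies in $\overline{h(Y_\rho(k_v))}$ by Proposition~\ref{prop: local}. If it satisfies (b), then $X_v = \pi(z)$ for a $k_v$-point $z$ of $(A_0^\circ)_\rho$. By \eqref{eq: scaling}, it is then the image of $(z,z,\ell_1z,\ell_1\ell_2z) \in Y_\rho(k_v)$. This proves the theorem when $\Sigma$ contains no archimedean place.

In general, let $\cC$ be the closure of $A_\rho(k)$ in $\prod_{v \in \Sigma} A_\rho(k_v)$. It is stable under multiplication by integers. The map $\pi$ is open on local points, and its fibres over rational points are punctured planes. Hence a point of $\prod_{v} A^\circ_\rho(k_v)$ lies in $\cC$ if and only if its image lies in $\cM$.

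For each finite $v \in \Sigma$ choose $z_v \in A^\circ_\rho(k_v)$ above $X_v$ whose anticanonical curve is smooth, and let $z_{\mathrm{fin}} := (z_v)$. Write $A_\infty$, $A^\circ_\infty$, $M_\infty$, $Y_\infty$ for the products, over the archimedean $v \in \Sigma$, of the $k_v$-points of the corresponding twists. Define the closed set
\[
	\cC_\infty := \{z \in A_\infty : (z,z_{\mathrm{fin}}) \in \cC\}.
\]
Its intersection with $A^\circ_\infty$ is a union of fibres of $\pi$, and it contains $\pi^{-1}(h(Y_\infty))$ by \eqref{eq: closure}.

Let $B^+$ be the product over the archimedean $v \in \Sigma$ of the subsets of $B(k_v)$ where $4a^3+27b^2$ is positive (for real $v$) or non-zero (for complex $v$). This set is connected. Condition (c) says that $(X_v)_{v \mid \infty}$ is the image of a point of $A^\circ_\infty$ lying over $B^+$. So, writing $A_\beta$ for the fibre of $A_\infty$ over $\beta$, it suffices to show that
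\[
	\cB := \{\beta \in B^+ : A_\beta \subseteq \cC_\infty\}
\]
is all of $B^+$.

For $\beta \in B^+$ the group $A_\beta$ is a compact connected torus. Indeed, at a real place $E_\beta(\RR)$ is connected, so $E_\beta(\CC) \cong S^1 \times S^1$ with conjugation exchanging the factors. The equivariant homomorphisms $\Lambda \to E_\beta(\CC)$ therefore form the group $\Hom(\Lambda,S^1)$.

We claim that $\beta \in \cB$ whenever $A_\beta$ meets the interior of $\cC_\infty$. By Kronecker's theorem, some $z \in A_\beta \cap \cC_\infty$ then generates a dense subgroup of $A_\beta$, and so does each $n!\,z$. Given $z' \in A_\beta$, choose integers $j_n$ such that $(1+j_n\,n!)z \to z'$. The point $z_{\mathrm{fin}}$ lies in a profinite group, so $(1+j_n\,n!)z_{\mathrm{fin}} \to z_{\mathrm{fin}}$. Thus $(z',z_{\mathrm{fin}}) \in \cC$, which proves the claim.

The set $\cB$ is closed, because $\cC_\infty$ is closed and the projection of $A_\infty$ to the base is open. To see that $\cB$ is open, let $\beta \in \cB$. When $f$ and $g$ are coprime, the map $(f,g)\colon \CC^2 \to \CC^2$ is surjective. So at each place the fibre of $A^\circ$ over $\beta$ dominates $M$, and $\pi(A_\beta \cap A^\circ_\infty)$ contains a non-empty open set $U \subseteq M_\infty$. The open set $\pi^{-1}(U)$ lies in $\cC_\infty$ and meets $A_\beta$. It therefore meets all nearby fibres, and the claim applies to them.

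Finally, $\cB$ is non-empty. Choose $m \in M_\infty$ in the image of the twist of $A_0^\circ$, so that $m \in h(Y_\infty)$. At the cuspidal curve, $f$ vanishes and $g$ has a simple zero. So at a real place $4f^3+27g^2$ takes positive values. Thus $\pi^{-1}(m)$ has a point over $B^+$, and the same is true for all points near $m$. Since $h$ is generically smooth, there are interior points of $h(Y_\infty)$ arbitrarily close to $m$, and the claim gives a point of $\cB$. As $B^+$ is connected, $\cB = B^+$. \qed

%%% SECTION
\section{A reciprocity obstruction}

In this section we prove Theorem~\ref{thm: counterexample}. The choice of group was suggested by Naruki's description of marked cubic surfaces by a torus of type $D_4$ \cite{Nar82}, together with the classical failure of weak approximation for norm one tori of biquadratic fields. The proof uses neither.

Realize $\Lambda$ as the subgroup of $\QQ^8$ generated by the vectors $e_i \pm e_j$ and $u := \frac12(1,\ldots,1)$. Consider the commuting involutions
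\[
	\sigma(\lambda) := (-\lambda_1,-\lambda_2,\lambda_4,\lambda_3,\lambda_5,\ldots,\lambda_8), \qquad
	\tau(\lambda) := (\lambda_1,\lambda_2,-\lambda_3,-\lambda_4,\lambda_5,\ldots,\lambda_8)
\]
in $W_{D_8}$. We define $\rho$ by identifying $G := \langle \sigma,\tau \rangle$ with the Galois group of $\QQ(i,\sqrt p)$, so that $\sigma$ fixes $\sqrt p$ and $\tau$ fixes $i$. Since $p \equiv 7 \pmod 8$, the decomposition group at $p$ is $G$. All other decomposition groups are cyclic; at $2$ this holds because $-p$ is a square in $\QQ_2$. Put
\[
	r := e_1+e_2, \qquad \nu := e_5+e_6, \qquad u' := u - e_4 - e_5.
\]
Then $\nu$ is fixed by $G$, and
\begin{equation} \label{eq: relations}
	\tau r = r, \qquad \sigma r = -r, \qquad r = u - \sigma u = u' - \sigma\tau u'.
\end{equation}
The rational function $\eta := x(\phi(\nu)) - x(\phi(r))$ on $A$ is $G$-invariant, so it descends to $A_\rho$. Let $\mathcal{U} \subset A^\circ_\rho$ be the dense open set where the cubic is smooth, $\eta \neq 0$, and $\phi(\nu)$ is not in $\phi(Gu \cup Gu')$.

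\begin{lemma} \label{lem: global}
If $z \in \mathcal{U}(\QQ)$, then $\eta(z)$ has even $p$-adic valuation.
\end{lemma}

\begin{proof}
By Hilbert reciprocity, it suffices to show that $\eta(z)$ is a norm from $\QQ_v(i)$ for every place $v \neq p$. We may assume that $i \notin \QQ_v$, so that the decomposition group is $\langle\sigma\rangle$ or $\langle\sigma\tau\rangle$. Put $P := \phi(u)$ or $P := \phi(u')$ accordingly, and let $R := \phi(r)$. These points are defined over $\QQ_v(i)$ and are different from $O$. By \eqref{eq: relations} we have $R = P - \bar P$.

Let $\theta$ be the function over $\QQ_v(i)$ with divisor $(R)+(\bar P)-(P)-(O)$, normalized so that $\theta x/y$ takes the value $1$ at $O$. Then $\theta\bar\theta$ has divisor $(R)+(-R)-2(O)$ and the same leading term at $O$ as $x$. So $\theta\bar\theta = x - x(R)$. Evaluating at the rational point $\phi(\nu)$ shows that $\eta(z)$ is a norm.
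\end{proof}

\begin{lemma} \label{lem: local point}
There is a point $z \in \mathcal{U}(\QQ_p)$ at which $\eta$ has odd valuation.
\end{lemma}

\begin{proof}
Let $L := \QQ_p(i,\sqrt p)$ and choose $\gamma \in \QQ_p(i)$ of norm $-1$. Define $\psi\colon \Lambda \to L^\times$ on a basis by
\[
	\begin{array}{c|cccccccc}
		\lambda & r & u & \tau u & u' & \tau u' & e_5+e_6 & e_5+e_8 & e_1+e_5 \\ \hline
		\psi(\lambda) & p & \sqrt p & -\sqrt p & \gamma\sqrt p & -\gamma\sqrt p & 1 & 1 & i/\gamma
	\end{array}
\]
These vectors do form a basis: their span contains $e_3 \pm e_4$ and $e_4+e_5$, hence all of $\Lambda \cap \{\lambda_7=0\}$, and it contains $u$. Using \eqref{eq: relations} and the relation $(1+\sigma)(e_1+e_5) = u+\tau u-u'-\tau u'$, one checks on this basis that
\[
	\psi(\tau\lambda) = \tau(\psi(\lambda)), \qquad \psi(\sigma\lambda) = \sigma(\psi(\lambda))^{-1}.
\]

Consider the cubics $C_e\colon y^2 = (x^2-e^2)(x-1)$ for $e \in \QQ_p$. A translation in $x$ puts them in short Weierstrass form and does not change $\eta$. The function $w = (y+ix)/(y-ix)$ identifies the smooth locus of $C_0$ with $\Gm$, and $x = -4w/(w-1)^2$. By the identities above, $\psi$ corresponds to a $G$-equivariant homomorphism $\phi_0$ from $\Lambda$ to the smooth $L$-points of $C_0$. The coordinate $x(\phi_0(r)) = -4p/(p-1)^2$ has valuation one.

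Since $A_\rho \to B$ is smooth, for small $e \neq 0$ there is an equivariant $\phi_e\colon \Lambda \to C_e(L)$ close to $\phi_0$. As a $G$-module, $\Lambda = \ZZ\nu \oplus \Lambda'$, where $\Lambda' := \{\lambda : \lambda_6+\lambda_7=0\}$ contains $r$. We keep $\phi_e$ on $\Lambda'$ and redefine its value at $\nu$ to be $(e,0)$. At the resulting point of $A_\rho(\QQ_p)$, the function $\eta = e - x(\phi_e(r))$ has valuation one if $e$ is small enough. A small perturbation moves this point into $\mathcal{U}(\QQ_p)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: counterexample}]
The subset $D \subset \mathcal{U}(\QQ_p)$ where $\eta$ has odd valuation is open, and it is non-empty by Lemma~\ref{lem: local point}. So $\pi(D)$ is a non-empty open subset of $M_\rho(\QQ_p)$. If it contained a point $m \in M_\rho(\QQ)$, then $D$ would contain a rational point of the punctured plane $\pi^{-1}(m)$. This contradicts Lemma~\ref{lem: global}.
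\end{proof}

\end{document}
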